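\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Pmax}{P_{\mathrm{max}}}
\newcommand{\Tcon}{T_{\mathrm{con}}}

\begin{document}

\title{A Weak Potential for Approximate Best-Response Dynamics in Random Interference Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an interference game, each user of a wireless network selects a channel so as to maximize his own rate. Bistritz and Leshem showed that if the users are placed at random then, with high probability, approximate best-response dynamics converge to an approximate Nash equilibrium, and every such equilibrium gives all users nearly interference-free rates. Their proof establishes that the sum-rate is a submartingale. We give a short, self-contained proof of this theorem that rests on the pigeonhole principle. We measure the interference between two players in units of a tolerance threshold and truncate it at one. With high probability, the total weight that any player receives and causes is smaller than the number of channels. He therefore always has a channel of weight less than one, whereas a player who wants to deviate is never on such a channel. Hence every deviating player has an admissible move that lowers the total weight, and convergence follows. The same weights improve the convergence time bounds and allow weaker assumptions on the network.
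\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{elfish} channel selection is among the simplest ways to share spectrum without a coordinator. Each user measures the interference on the available channels and switches when another channel is noticeably better than his own. Such Best-Response (BR) dynamics are useful only if they come to rest. In a finite potential game they always do \cite{MS96}. Interference, however, is asymmetric: a user may harm a neighbor who does not harm him, and the dynamics can cycle.

For randomized dynamics, much less than a potential is needed. It is enough that an equilibrium can be reached from every profile by some sequence of admissible moves, since chance will eventually produce such a sequence \cite{Young93}. This property, weak acyclicity, is equivalent to the existence of a \emph{weak potential}, a function that can be improved by some admissible move from each non-equilibrium profile (see \cite{Milchtaich26}). The difficulty is to find such a function.

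Bistritz and Leshem \cite{BL18}, extending \cite{BL16}, proved that approximate BR dynamics converge in asymptotically almost all games of a random geometric model. They count the near and the far players of each user, deduce that a linear fraction of the channels are approximately best, and estimate the average loss of rate that a random choice among these channels inflicts on the other users. This makes the sum-rate a submartingale. The Martingale Convergence Theorem and an $L^{1}$ argument then lead to an equilibrium. We know of no other proof of their theorem.

Here we prove the theorem by writing down a weak potential. A player wants to deviate only if his interference exceeds a fixed threshold, and it does not matter by how much. We therefore truncate every pairwise interference at this threshold and sum over the pairs that share a channel. One tail bound and the pigeonhole principle show that every deviating player has an admissible move that lowers the sum. A single such move is enough, so we do not count the good channels or average over them. We never estimate the effect of a move on the rates of other players, and we use no martingales.

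The ingredients have a long history. Normalized and truncated interference is known as \emph{affectance} in wireless scheduling \cite{GHW14,KV10}. Lowering the weight inside color classes by moving a vertex to a light class goes back to Lov\'asz \cite{Lovasz66}. The version closest to ours is the proof of Ball's matrix partition lemma, as presented in \cite{GKP17} (see also \cite{KS18}). Nie and Comaniciu \cite{NC06} showed that the total interference is an exact potential for cooperative users, who count the interference they cause as well as the interference they receive. Our players are selfish, and the two-sided cost appears only in the analysis. Our contribution is the observation that, after truncation, every selfish deviator has an admissible move that also lowers this cost.

Sections II and III recall the model and the dynamics of \cite{BL18} and state the theorem. Section IV contains its entire proof. The next two sections are supplements: Section V bounds the convergence time and Section VI relaxes two assumptions. Section VII concludes. Numbered references to \cite{BL18} are to its arXiv version.

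\section{Interference Games}

This section fixes the game, its distribution and the scaling of its parameters.

\begin{defn}[Interference Game]
There are $N$ players, forming the set $\mathcal{N}$, and $K$ channels. Player $n$ transmits with power $P_{n}$ to another player $d(n)$, on a channel $a_{n}$ of his choice. Let $g_{i,j}$ be the channel gain from player $i$ to player $j$, and let $N_{0}>0$ be the noise variance. In the profile $\ba=(a_{n},\ba_{-n})$, the interference and the utility of player $n$ are
\[
I_{n}(\ba)=\sum_{m\neq n:\,a_{m}=a_{n}}g_{m,d(n)}P_{m},\qquad
u_{n}(\ba)=\log_{2}\left(1+\frac{g_{n,d(n)}P_{n}}{N_{0}+I_{n}(\ba)}\right).
\]
His interference-free rate is $C_{n}=\log_{2}\left(1+g_{n,d(n)}P_{n}/N_{0}\right)$.
\end{defn}

Since $C_{n}\leq\log_{2}\frac{N_{0}+I_{n}(\ba)+g_{n,d(n)}P_{n}}{N_{0}}=u_{n}(\ba)+\log_{2}\left(1+\frac{I_{n}(\ba)}{N_{0}}\right)$, we have
\begin{equation}
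0\leq C_{n}-u_{n}(\ba)\leq\log_{2}\left(1+\frac{I_{n}(\ba)}{N_{0}}\right).\label{eq:loss}
\end{equation}

\subsection{Random Interference Game}

The players are placed independently and uniformly in a closed set $\mathcal{D}\subseteq\mathbb{R}^{2}$ of area $1/\lambda$. Let $r_{i,j}$ be the distance between players $i$ and $j$, and let $\alpha>0$ be the path-loss exponent. The gain $g_{i,j}$ equals $Gr_{i,j}^{-\alpha}$ if $j$ lies in the transmit beam of $i$ and $i$ lies in the receive beam of $j$, and is zero otherwise. We use only the bound
\begin{equation}
0\leq g_{i,j}\leq Gr_{i,j}^{-\alpha},\label{eq:gain}
\end{equation}
so the beam widths and orientations are arbitrary. As in \cite{BL18}, we allow $g_{j,j}=\infty$, which describes a player who cannot cancel his own transmission.

\subsection{System Model}

The positive constants $\alpha,G,N_{0},\lambda,P_{0}$ and $S$ are fixed as $N\rightarrow\infty$. Each player is the destination of at most $S$ players. The powers and the load $l_{N}=N/K\geq1$ satisfy
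\begin{equation}
P_{n}\leq\Pmax=P_{0}\left(\frac{\log N}{N}\right)^{\frac{\alpha}{2}},\qquad
l_{N}=o\left(\left(\frac{N}{\log N}\right)^{\frac{\alpha}{\alpha+2}}\right).\label{eq:scaling}
\end{equation}
Subject to these constraints, the destinations, powers and beams may depend on the locations in any way. None of them changes during the dynamics.

\section{Approximate Asynchronous BR Dynamics}

In this section we describe how the players move and state the theorem. Fix $\varepsilon>0$.

\begin{defn}[Approximate Equilibrium]
The set of $\varepsilon$-best channels of player $n$ is
\[
B_{\varepsilon}(\ba_{-n})=\left\{ k\,\middle|\,u_{n}(k,\ba_{-n})\geq\max_{k'}u_{n}(k',\ba_{-n})-\varepsilon\right\} .
\]
Player $n$ is \emph{deviating} in $\ba$ if $a_{n}\notin B_{\varepsilon}(\ba_{-n})$. A profile with no deviating player is an $\varepsilon$-pure Nash equilibrium ($\varepsilon$-PNE).
\end{defn}

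\begin{defn}[Approximate BR Dynamics]
On turn $t=0,1,\ldots$ the profile is $\ba_{t}$, and the acting player $n$ is drawn uniformly from a set $\mathcal{N}_{t}\subseteq\mathcal{N}$, which may depend on the history. If he is deviating, he switches to a uniformly random channel in $B_{\varepsilon/2}(\ba_{-n,t})$. Otherwise the profile is unchanged. The schedule $\{\mathcal{N}_{t}\}$ is \emph{non-degenerate} if $\mathcal{N}_{t}$ contains a deviating player whenever $\ba_{t}$ has one.
\end{defn}

The dynamics never leave an $\varepsilon$-PNE. We write $\Tcon$ for the first $t$ at which $\ba_{t}$ is an $\varepsilon$-PNE, with $\Tcon=\infty$ if there is none. The following is \cite[Theorem 1]{BL18}.

\begin{thm}[Main Result]\label{thm:main}
Let $\varepsilon,\delta>0$. With probability tending to $1$ as $N\rightarrow\infty$, the random interference game of Section II has both of the following properties.
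\begin{enumerate}
\item For every initial profile and every non-degenerate schedule, $\Tcon<\infty$ almost surely.
\item Every $\varepsilon$-PNE $\ba^{*}$ satisfies $\max_{n\in\mathcal{N}}\left|u_{n}(\ba^{*})-C_{n}\right|\leq\varepsilon+\delta$.
\end{enumerate}
\end{thm}

The outer probability refers to the locations, and ``almost surely'' refers to the random choices made by the dynamics. No profile gives player $n$ more than $C_{n}$, so by part 2 the minimal rate and the mean rate are both within $\varepsilon+\delta$ of optimal. The proof appears at the end of the next section.

\section{Existence of a Weak Potential}

Set $\beta=\min\{\varepsilon/2,\delta\}$ and $\tau=N_{0}(2^{\beta}-1)$. By \eqref{eq:loss}, an interference of at most $\tau$ costs a player at most $\beta$ in rate. We measure interference in units of $\tau$.

\begin{defn}[Weights and Clear Channels]\label{def:weights}
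For $m\neq n$ let
\[
w_{m,n}=\min\left\{ 1,\frac{g_{m,d(n)}P_{m}}{\tau}\right\} ,\qquad W_{n}=\sum_{m\neq n}\left(w_{m,n}+w_{n,m}\right).
\]
The \emph{cost} of channel $k$ for player $n$, and the \emph{total weight} of a profile, are
\[
c_{n}(k,\ba_{-n})=\sum_{m\neq n:\,a_{m}=k}\left(w_{m,n}+w_{n,m}\right),\qquad
\Psi(\ba)=\sum_{(i,j):\,i\neq j,\,a_{i}=a_{j}}w_{i,j}.
\]
Channel $k$ is \emph{clear} for player $n$ if $c_{n}(k,\ba_{-n})<1$.
\end{defn}

The first lemma is the only place where the geometry enters.

\begin{lem}\label{lem:weights}
For every $\kappa>0$, $\Pr\left(\max_{n}W_{n}\geq\kappa K\right)\rightarrow0$ as $N\rightarrow\infty$.
\end{lem}

\begin{IEEEproof}
Let $\eta=\left(\frac{\log N}{N}\right)^{\frac{\alpha}{\alpha+2}}$. By \eqref{eq:scaling}, $\Pmax=P_{0}\eta^{1+\alpha/2}$ and $\log N\leq N\eta=o(K)$. Define $f(r)=\min\{1,G\Pmax r^{-\alpha}/\tau\}$, with $f(0)=1$, and $Y_{j}=\sum_{i=1}^{N}f(r_{i,j})$. By \eqref{eq:gain}, $w_{m,n}\leq f(r_{m,d(n)})$. Since each player is the destination of at most $S$ players,
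\begin{equation}
W_{n}\leq Y_{d(n)}+SY_{n}\leq(S+1)\max_{j}Y_{j}.\label{eq:WY}
\end{equation}
Given the location of player $j$, the terms $f(r_{i,j})$ with $i\neq j$ are independent and lie in $[0,1]$. We have $r_{i,j}\leq\sqrt{\eta}$ with probability at most $\lambda\pi\eta$, and otherwise $f(r_{i,j})\leq GP_{0}\eta/\tau$. So each of these terms has mean at most $b\eta$, where $b=\lambda\pi+GP_{0}/\tau$. As $e^{x}\leq1+2x$ on $[0,1]$, we get $E\{e^{Y_{j}}\}\leq e(1+2b\eta)^{N-1}\leq e^{1+2bN\eta}$. By Markov's inequality and a union bound,
\begin{equation}
\Pr\left(\max_{j}Y_{j}\geq y\right)\leq\exp\left(\log N+1+2bN\eta-y\right)=\exp\left(o(K)-y\right).\label{eq:tail}
\end{equation}
Take $y=\kappa K/(S+1)$ and use \eqref{eq:WY}.
\end{IEEEproof}

The second lemma is deterministic. It shows that $\Psi$ is a weak potential, whichever deviating player is chosen to act.

\begin{lem}\label{lem:clear}
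Suppose that $W_{n}<K$. Then the following hold in every profile $\ba$.
\begin{enumerate}
\item Player $n$ has a clear channel.
\item Every clear channel $k$ satisfies $u_{n}(k,\ba_{-n})\geq C_{n}-\beta$ and belongs to $B_{\varepsilon/2}(\ba_{-n})$.
\item If player $n$ is deviating and $k$ is clear, then $\Psi(k,\ba_{-n})<\Psi(\ba)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The costs of the $K$ channels add up to $W_{n}<K$, so one of them is less than $1$. This is part 1.

If $k$ is clear, the weights $w_{m,n}$ of the players on $k$ add up to less than $1$. Hence none of them is truncated, and $I_{n}(k,\ba_{-n})<\tau$. By \eqref{eq:loss}, $u_{n}(k,\ba_{-n})\geq C_{n}-\beta$. No channel gives more than $C_{n}$, and $\beta\leq\varepsilon/2$, so part 2 follows.

By part 2, the current channel of a deviating player is not clear. The terms of $\Psi(\ba)$ that involve player $n$ add up to $c_{n}(a_{n},\ba_{-n})$, and the other terms do not depend on $a_{n}$. Therefore
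\[
\Psi(k,\ba_{-n})-\Psi(\ba)=c_{n}(k,\ba_{-n})-c_{n}(a_{n},\ba_{-n})<0,
\]
because the first cost is less than $1$ and the second is at least $1$.
\end{IEEEproof}

The theorem now follows from the standard argument for weakly acyclic games \cite{Young93}, which we give in full.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:weights} with $\kappa=1$, it suffices to consider a realization in which $W_{n}<K$ for all $n$. Then Lemma \ref{lem:clear} applies to every player.

Call turn $t$ \emph{successful} if $\ba_{t}$ is an $\varepsilon$-PNE or $\Psi(\ba_{t+1})<\Psi(\ba_{t})$. Given any history, a turn is successful with probability at least $\frac{1}{NK}$. Indeed, out of equilibrium a deviating player acts with probability at least $1/N$, he draws a clear channel with probability at least $1/K$, and $\Psi$ then decreases. There are only $M=K^{N}$ profiles, so $\Psi$ cannot decrease $M$ times in a row. Thus any $M$ consecutive successful turns end at an $\varepsilon$-PNE, and
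\[
\Pr\left(\Tcon>jM\right)\leq\left(1-(NK)^{-M}\right)^{j}\rightarrow0\quad\text{as }j\rightarrow\infty.
\]
This proves part 1. For part 2, let $\ba^{*}$ be an $\varepsilon$-PNE and let $k$ be clear for player $n$. Then
\[
C_{n}\geq u_{n}(\ba^{*})\geq u_{n}(k,\ba_{-n}^{*})-\varepsilon\geq C_{n}-\delta-\varepsilon,
\]
as required.
\end{IEEEproof}

Note that the proof needs no bound on the rates $C_{n}$. The last estimate of \cite[Appendix B]{BL18} contains the factor $\max_{n}C_{n}$. This factor is bounded when the powers are tuned to a fixed target rate, but \eqref{eq:scaling} alone allows it to grow like $\log N$, because the closest pair of players is at a distance of order $1/N$. The argument above covers both cases.

\section{Convergence Time}

The waiting time in the proof above is very large, but the same weights also give a linear bound on the number of channel switches. To obtain it we average over the chosen channel, as in \cite[Section V]{BL18} and in the analysis of decentralized graph coloring \cite{CdS20}. Let $\mathcal{M}=\{n\,|\,C_{n}>\varepsilon\}$ and $\overline{C}=\frac{1}{N}\sum_{n}C_{n}$, so that $|\mathcal{M}|\leq N\min\{1,\overline{C}/\varepsilon\}$.

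\begin{prop}\label{prop:time}
With probability tending to $1$ as $N\rightarrow\infty$, the game is such that, for every initial profile and every schedule, the expected total number of channel switches is at most $2|\mathcal{M}|$. Moreover,
\begin{enumerate}
\item $E\{\Tcon\}\leq2N|\mathcal{M}|$ for every non-degenerate schedule;
\item $E\{\Tcon\}\leq2|\mathcal{M}|$ if $\mathcal{N}_{t}$ is the set of deviating players for each $t$.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
By Lemma \ref{lem:weights} we may assume that $W_{n}\leq K/3$ for all $n$. Define
\[
\Phi(\ba)=\sum_{m\in\mathcal{M}}\min\left\{ 1,\frac{I_{m}(\ba)}{\tau}\right\} \in\left[0,|\mathcal{M}|\right].
\]
A deviating player $n$ has $0\leq u_{n}(\ba)<C_{n}-\varepsilon$. Hence $n\in\mathcal{M}$, and by \eqref{eq:loss} his term in $\Phi$ equals $1$. Suppose that he switches to channel $k$. The function $x\mapsto\min\{1,x/\tau\}$ is nondecreasing and subadditive on $[0,\infty]$. So his term becomes at most $\sum_{m\neq n:\,a_{m}=k}w_{m,n}$, the term of each player $m$ on $k$ grows by at most $w_{n,m}$, and no other term grows. This gives
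\[
\Phi(k,\ba_{-n})-\Phi(\ba)\leq-1+c_{n}(k,\ba_{-n}).
\]
The costs add up to at most $K/3$, so at least $2K/3$ channels are clear. By Lemma \ref{lem:clear}, $|B_{\varepsilon/2}(\ba_{-n})|\geq2K/3$, and therefore the average cost over this set is at most $1/2$. Writing $p_{t}$ for the probability of a switch on turn $t$, we obtain
\[
E\{\Phi(\ba_{t+1})\}\leq E\{\Phi(\ba_{t})\}-\frac{p_{t}}{2}.
\]
Summing over $t$ gives $\sum_{t}p_{t}\leq2|\mathcal{M}|$. Finally, $E\{\Tcon\}=\sum_{t\geq0}\Pr(\Tcon>t)$, where $\Pr(\Tcon>t)\leq Np_{t}$ in case 1 and $\Pr(\Tcon>t)=p_{t}$ in case 2.
\end{IEEEproof}

By Markov's inequality, this yields the tail bounds of \cite[Proposition 1]{BL18} with the factor $4\overline{C}/\varepsilon$ replaced by $2\min\{1,\overline{C}/\varepsilon\}$. In particular, each player switches at most twice on average.

\section{Relaxing the System Model}

The proof in Section IV asks little of the network, and two assumptions can be weakened at small cost.

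\begin{prop}\label{prop:relax}
Theorem \ref{thm:main} remains true after either or both of the following changes.
\begin{enumerate}
\item For $\alpha>2$, the load condition in \eqref{eq:scaling} is replaced by $l_{N}=o(N/\log N)$.
\item The bound $S$ is dropped, so that any number of players may share a destination.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For example, when $\alpha=4$, condition \eqref{eq:scaling} requires $K$ to grow faster than $N^{1/3}(\log N)^{2/3}$. By Proposition \ref{prop:relax}, it is enough that $K$ grows faster than $\log N$.

\section{Conclusion}

We have shown that the convergence theorem of Bistritz and Leshem follows from one inequality: the truncated interference that each player receives and causes is less than the number of channels. A single tail bound shows that random networks satisfy it. Given the inequality, the pigeonhole principle supplies a channel that is nearly interference-free, and moving a deviating player there lowers a weak potential. The first fact gives the quality of the equilibria and the second gives convergence. Since Lemma \ref{lem:clear} uses no geometry, the argument applies to any model of channel gains in which the inequality can be verified.

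\appendix[Proof of Proposition \ref{prop:relax}]

\begin{IEEEproof}
We use the notation from the proof of Lemma \ref{lem:weights}. The bound \eqref{eq:tail} requires only that $\log N\leq N\eta=o(K)$ and that, given the location of $j$, each $f(r_{i,j})$ with $i\neq j$ has mean $O(\eta)$. For $\alpha>2$ this mean is at most
\[
\lambda\int_{0}^{\infty}f(r)\,2\pi r\,dr=\frac{\lambda\pi\alpha}{\alpha-2}\left(\frac{G\Pmax}{\tau}\right)^{\frac{2}{\alpha}}=O\left(\frac{\log N}{N}\right).
\]
So we may take $\eta=\frac{\log N}{N}$, which justifies the first change.

For the second change we rescale the players, following the idea of the Perron--Frobenius weighting in \cite{GKP17,KS18}. The bound \eqref{eq:tail} does not involve $S$. Hence, under either load condition, with probability tending to $1$ we have
\[
\sum_{m\neq n}w_{m,n}\leq Y_{d(n)}\leq\frac{K}{3}\quad\text{for all }n.
\]
Let $A$ be the matrix with zero diagonal and entries $A_{n,m}=2w_{n,m}/K$ for $m\neq n$. It is nonnegative and its column sums are at most $2/3$, so the series $\mathbf{v}=\sum_{j\geq0}A^{j}\mathbf{1}$ converges. From $\mathbf{v}=\mathbf{1}+A\mathbf{v}$ we get $v_{n}\geq1$ and $\sum_{m\neq n}w_{n,m}v_{m}\leq Kv_{n}/2$. In Definition \ref{def:weights}, replace the cost and the total weight by
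\[
c_{n}(k,\ba_{-n})=\sum_{m\neq n:\,a_{m}=k}\left(w_{m,n}+\frac{v_{m}}{v_{n}}w_{n,m}\right),\qquad
\Psi(\ba)=\sum_{(i,j):\,i\neq j,\,a_{i}=a_{j}}w_{i,j}v_{j}.
\]
The costs of the $K$ channels now add up to at most $K/3+K/2<K$. On a clear channel the weights $w_{m,n}$ still add up to less than $1$. The terms of $\Psi(\ba)$ that involve player $n$ add up to $v_{n}c_{n}(a_{n},\ba_{-n})$. These three facts give the three conclusions of Lemma \ref{lem:clear} exactly as before, and the proof of Theorem \ref{thm:main} uses nothing else.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{MS96}
D.~Monderer and L.~S. Shapley, ``Potential games,'' \emph{Games and Economic Behavior}, vol.~14, pp.~124--143, 1996.

\bibitem{Young93}
H.~P. Young, ``The evolution of conventions,'' \emph{Econometrica}, vol.~61, pp.~57--84, 1993.

\bibitem{Milchtaich26}
I.~Milchtaich, ``Potentials and weak potentials in acyclic and weakly acyclic games,'' arXiv:2608.25966, 2026.

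\bibitem{BL18}
I.~Bistritz and A.~Leshem, ``Approximate best-response dynamics in random interference games,'' \emph{IEEE Trans. Automatic Control}, vol.~63, 2018; arXiv:1706.05081.

\bibitem{BL16}
I.~Bistritz and A.~Leshem, ``Convergence of approximate best-response dynamics in interference games,'' in \emph{Proc. 55th IEEE Conference on Decision and Control}, 2016.

\bibitem{GHW14}
O.~Goussevskaia, M.~M. Halld\'orsson, and R.~Wattenhofer, ``Algorithms for wireless capacity,'' \emph{IEEE/ACM Trans. Networking}, vol.~22, 2014; arXiv:1203.0536.

\bibitem{KV10}
T.~Kesselheim and B.~V\"ocking, ``Distributed contention resolution in wireless networks,'' in \emph{Proc. 24th International Symposium on Distributed Computing}, 2010.

\bibitem{Lovasz66}
L.~Lov\'asz, ``On decomposition of graphs,'' \emph{Studia Sci. Math. Hungar.}, vol.~1, pp.~237--238, 1966.

\bibitem{GKP17}
A.~Gir\~ao, T.~Kittipassorn, and K.~Popielarz, ``Generalised majority colourings of digraphs,'' arXiv:1701.03780, 2017.

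\bibitem{KS18}
F.~Knox and R.~\v{S}\'amal, ``Linear bound for majority colourings of digraphs,'' arXiv:1701.05715, 2017.

\bibitem{NC06}
N.~Nie and C.~Comaniciu, ``Adaptive channel allocation spectrum etiquette for cognitive radio networks,'' arXiv:cs/0602019, 2006.

\bibitem{CdS20}
D.~Chakrabarty and P.~de~Supinski, ``On a decentralized $(\Delta+1)$-graph coloring algorithm,'' arXiv:1910.13900, 2019.

\end{thebibliography}

\end{document}
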